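\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Xa}{X_{\A,\om}}
\newcommand{\oY}{\overline Y}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{Invariant Radon measures for arbitrary tiling substitutions}
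\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-affine substitution tiling space with the finite pattern condition splits into finitely many classes of tilings with a common orbit closure. We prove that each class carries exactly one invariant Radon measure, up to scaling, and that these are all the ergodic invariant measures which are positive and finite on some open set. No primitivity, recognizability or border condition is assumed. Every orbit is equidistributed, in the ratio sense, for the measure of its class, and a second-order ergodic theorem holds. For the maximal components we obtain uniqueness even without the finite pattern condition.
\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be a finite set of {\em prototiles} in $\R^d$: labelled compact sets, each equal to the closure of its interior, no two of which are translates of each other. All tiles below are translates of prototiles. A {\em patch} is a finite set of tiles with disjoint interiors, and a {\em tiling} is a set of tiles with disjoint interiors covering $\R^d$. Let $\ph$ be a linear map whose eigenvalues have modulus greater than one. A {\em tile substitution} with expansion $\ph$ assigns to each $A\in\A$ a patch $\om(A)$ with support $\ph(\supp A)$. It acts on patches and tilings by the rule $\om(A+x)=\om(A)+\ph x$. Its matrix $M$ has as entry $M(A,A')$ the number of tiles of type $A$ in $\om(A')$.

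By an {\em $\om$-space} we mean a non-empty, closed, translation-invariant set $X$ of tilings such that $\om(X)=X$. It satisfies the {\em finite pattern condition} (FPC) if, up to translation, its tilings have finitely many patches below any given diameter. The main example is the space $\Xa$ of tilings whose patches are limits of {\em legal} patches, that is, of translates of subpatches of the $\om^n(A)$, $n\ge1$. It is an $\om$-space when $\om$ is {\em admissible}, meaning that every prototile occurs in some tiling of $\Xa$. The word ``invariant'' will always refer to translations.

For primitive $M$ the space $\Xa$ is uniquely ergodic; see Lee and Solomyak \cite{LS} for the case without FPC. The non-primitive case was taken up by Cortez and Solomyak \cite{CS}, for admissible substitutions with FPC. Pass to a power of $\om$ so that the irreducible diagonal blocks of $M$ are primitive or $[0]$. An irreducible class $\A_*\subseteq\A$ is {\em maximal} if its tiles occur in $\om(A)$ only for $A\in\A_*$. The tilings containing a tile of type $\A_*$ then form a {\em maximal component}. Cortez and Solomyak showed that finite invariant measures live on the minimal sets. They also showed \cite[Theorem B]{CS} that each maximal component has a unique locally finite ergodic measure, up to scaling, provided $\om$ satisfies a ``non-periodic border'' condition. Under further hypotheses they classified the ergodic measures which are positive and finite on the cylinder of a single prototile \cite[Theorem 5.22]{CS}.

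The border condition serves to make $\om$ injective on the relevant tilings. Walton \cite{Wa} has since proved that, under FPC, every non-periodic tiling has a unique preimage, which widens the scope of the method of \cite{CS}. He also proved that every periodic tiling has several preimages under a power of $\om$, so injectivity is not available in general.

We remove all these hypotheses and treat the whole space. Call two tilings in $X$ equivalent if they have the same orbit closure, and call the classes {\em strata}; under FPC they are the local isomorphism classes. Minimal sets and maximal components are strata, but in general there are others, and some of them are invisible in the matrix $M$ (Example~\ref{ex-wall}). An FPC $\om$-space has finitely many strata, each fixed by a power of $\om$ \cite{Wa}, and they are locally compact. A {\em Radon measure} on a locally compact space is a Borel measure which is finite on compact sets.

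\begin{thmA}
Let $\om$ be any tile substitution and $X$ an $\om$-space with FPC.
\begin{enumerate}
\item[(i)] Every stratum $Y$ carries a non-zero invariant Radon measure $\mu_Y$, unique up to scaling.
\item[(ii)] Up to scaling, the $\mu_Y$ are exactly the ergodic invariant measures on $X$ which are positive and finite on some open set.
\item[(iii)] There is a number $\rho_Y\in[1,|\det\ph|]$ such that $\om^k_*\mu_Y=(\rho_Y/|\det\ph|)^k\mu_Y$ whenever $\om^k$ fixes all the strata. The following are equivalent: $\mu_Y$ is finite; $Y$ is compact; $\rho_Y=|\det\ph|$.
\item[(iv)] Let $U\subseteq X$ be invariant and locally closed. The invariant Radon measures on $U$ are the non-negative linear combinations of those $\mu_Y$, $Y\subseteq U$, for which $\rho_V<\rho_Y$ for every stratum $V\ne Y$ contained in $U\cap\oY$.
\end{enumerate}
\end{thmA}

Theorems A and B of \cite{CS} are the cases of (iv) in which $U$ is the whole space and a maximal component, respectively. The proof does not use recognizability. We lift invariant measures through $\om^n$ by a fixed point argument. The lifts satisfy a Harnack-type inequality with a constant independent of $n$, and this forces uniqueness.

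Our second result shows that the $\mu_Y$ describe the statistics of all tilings, with no exceptional set.

\begin{thmB}
Let $Y$ be a stratum of an FPC $\om$-space and $D$ a solid ellipsoid centered at the origin. Put
\[
I_n(F,T)=\rho_Y^{-n}\int_{\ph^nD}F(T-x)\,dx .
\]
\begin{enumerate}
\item[(i)] If $F,G\in C_c(Y)$ and $\mu_Y(G)\ne0$, then
\[
\lim_{n\to\infty}\frac{I_n(F,T)}{I_n(G,T)}=\frac{\mu_Y(F)}{\mu_Y(G)}\qquad\text{for every }T\in Y,
\]
uniformly on compact subsets of $Y$. If $\ph$ is a similarity, the same holds for the integrals over Euclidean balls of radius $R\to\infty$.
\item[(ii)] There is $\kappa>0$ such that for every $f\in L^1(\mu_Y)$,
\[
\lim_{m\to\infty}\frac1m\sum_{n=1}^m I_n(f,T)=\kappa\,\mu_Y(f)\qquad\text{for $\mu_Y$-a.e. }T.
\]
\end{enumerate}
\end{thmB}

Without FPC an $\om$-space may have uncountably many strata (Example~\ref{ex-fault}). The conclusion of \cite[Theorem B]{CS} nevertheless remains true.

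\begin{thmC}
Let $\om$ be an admissible tile substitution, with or without FPC. Every maximal component of $\Xa$ carries a non-zero invariant Radon measure, unique up to scaling. This measure is ergodic and is positive on all non-empty open subsets of the component.
\end{thmC}

\noindent{\bf Remarks.} 1. In dimension one, Hama and Yuasa \cite{HY} obtained a decomposition as in Theorem A(i) for a class of symbolic substitutions, and Bezuglyi, Kwiatkowski, Medynets and Solomyak \cite{BKMS} treated aperiodic symbolic substitutions. The condition in (iv) is the analog, for strata, of the ``distinguished classes'' used in \cite{BKMS,CS}.

2. General ratio ergodic theorems, such as Hochman's \cite{Ho}, give convergence only almost everywhere. A second-order theorem was proved by Fisher \cite{Fi} for the Cantor substitution, and its extension to tilings was asked for in \cite[Section 6]{CS}. Medynets and Solomyak \cite{MS} obtained one for the measures of \cite{CS}, and identified the constant. They assume that $\ph$ is a similarity of ratio $\lambda$, that the border condition holds, and that $\rho_Y>\lambda^{d-1}$. Theorem B(ii) needs none of these assumptions. Its proof takes from \cite{Fi,MS} the idea of renormalizing along a Markov chain.

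\medskip

Section 2 collects the tools. Theorems A, B and C are proved in Sections 3, 4 and 5; the last of these depends only on Sections 2.1--2.3. Section 6 contains examples, and two formulas for transverse measures are verified in the Appendix.

\section{Preliminaries}

\subsection{Tilings and the transversal.}
Put $\Delta=|\det\ph|$. Fix a norm and $\lambda>1$ with $\|\ph x\|\ge\lambda\|x\|$ for all $x$, and let $B_r$ be the closed ball of radius $r$ about the origin. Translating the prototiles, we may choose $\eta,\gamma>0$ with $B_{2\eta}\subseteq\Int\supp A$ and $\supp A\subseteq B_\gamma$ for all $A\in\A$. The {\em center} of the tile $t=A+x$ is $x_t=x$. Distinct centers in a tiling are more than $2\eta$ apart. We write $[E]^T$ for the set of tiles of $T$ which meet $E\subseteq\R^d$. The tiles of $\om^n(t)$ are {\em descendants} of $t$, and $t$ is their {\em ancestor}.

A sequence of tilings converges if, for each $A$, the counting measures on the centers of the tiles of type $A$ converge vaguely. The space of all tilings is then compact and metrizable, and $\om$ and the translation action are continuous. On a space with FPC this is the usual topology: two tilings are close if they agree on a large ball after a small translation.

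Fix an $\om$-space $X$; it is also an $\om^k$-space for all $k\ge1$. The {\em transversal} $\Gamma$ is the compact set of $S\in X$ which have a tile centered at the origin. That tile is a prototile, denoted $A_S$. The map $(S,x)\mapsto S+x$ is a homeomorphism of $\Gamma\times\Int B_\eta$ onto an open subset of $X$, and finitely many translates of this subset cover $X$.

\subsection{Transverse measures.}
For an invariant locally closed set $Y\subseteq X$, let $\cM(Y)$ be the cone of invariant Radon measures on $Y$. We extend them by zero to $X$. The {\em transverse measure} of $\mu\in\cM(Y)$ is $\mu^T(E)=\mu(E+B_\eta)/\vol(B_\eta)$, $E\subseteq\Gamma$. It is Radon on $\Gamma\cap Y$, and for Borel $h\ge0$,
\begin{equation}\label{campbell}
\int\sum_{t\in T}h(T-x_t,x_t)\,d\mu(T)=\int_\Gamma\int_{\R^d}h(S,x)\,dx\,d\mu^T(S).
\end{equation}
In particular, $\mu=\mu^T\otimes\vol$ on $\Gamma+B_\eta$. Hence $\mu^T\ge\nu^T$ implies $\mu\ge\nu$, and $\mu$ is finite exactly when $\mu^T$ is.

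Define a positive operator $L$ on functions on $\Gamma$ by the case $n=1$ of
\[
L^nf(S)=\sum_{t\in\om^n(A_S)}f(\om^nS-x_t);
\]
the formula then holds for all $n$. If $\om^{-1}(Y)=Y$ (preimages are taken in $X$), then $\om:Y\to Y$ is onto and proper, so $\om_*$ maps $\cM(Y)$ to itself. In this case
\begin{equation}\label{transfer}
(\om^n_*\mu)^T(f)=\Delta^{-n}\mu^T(L^nf)\qquad\text{for all Borel }f\ge0 .
\end{equation}
See the Appendix for \eqref{campbell} and \eqref{transfer}.

\subsection{Existence and lifting of Radon measures.}
The first lemma is standard; compare \cite{KMR}.

\begin{lemma}\label{lem-exist}
Let $Y\ne\emptyset$ be invariant and locally closed, with every orbit dense in $Y$.
\begin{enumerate}
\item[(i)] Let $K\subseteq\Gamma\cap Y$ be compact and $E\subseteq\Gamma\cap Y$ non-empty and relatively open. There is $H$ such that $\mu^T(K)\le H\mu^T(E)$ for all $\mu\in\cM(Y)$. Every non-zero $\mu\in\cM(Y)$ has full support in $Y$.
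\item[(ii)] $\cM(Y)\ne\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any compact subset of $Y$ is covered by finitely many translates of any non-empty open subset. This gives full support, and applied to $K+B_\eta$ and $E+\Int B_\eta$ it gives the inequality.

(ii) Fix $T\in Y$ and a non-zero $G\ge0$ in $C_c(Y)$. For $0<s<1$ let $J_s(F)=\int F(T-x)e^{-s\|x\|}dx$. Translating $F\ge0$ by $y$ changes $J_s(F)$ by a factor between $e^{-s\|y\|}$ and $e^{s\|y\|}$. For $F\in C_c(Y)$, the function $|F|$ is dominated by a finite sum of translates of $G$. So the measures $J_s/J_s(G)$ have a vague limit point as $s\to0$. It is invariant and gives $G$ integral one.
\end{proof}

The second lemma takes the place of recognizability.

\begin{lemma}\label{lem-lift}
Let $Y$ be invariant and locally closed, with $\om^{-1}(Y)=Y$. Then $\om_*:\cM(Y)\to\cM(Y)$ is onto.
\end{lemma}

\begin{proof}
Given $\mu\in\cM(Y)$, consider the convex set $\mathcal N$ of all Borel measures $\nu$ on $Y$ with $\om_*\nu=\mu$. It is non-empty, since a continuous surjection of compact metric spaces has a Borel section. Its members satisfy $\nu(K)\le\mu(\om K)<\infty$ for compact $K\subseteq Y$. It is vaguely closed, since $F\circ\om\in C_c(Y)$ for $F\in C_c(Y)$. Thus $\mathcal N$ is vaguely compact. Translations preserve $\mathcal N$, because $\om(T-x)=\om T-\ph x$ and $\mu$ is invariant. They are commuting continuous affine maps of $\mathcal N$, so they have a common fixed point by the Markov--Kakutani theorem.
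\end{proof}

\subsection{Collars and strata.}
{\bf From here to the end of Section 4, $X$ has FPC.} We use collared tiles, in the spirit of \cite{AP}. For $S\in\Gamma$ let $P_r(S)=[\supp A_S+B_r]^S$. A function on a closed subset of $\Gamma$ is locally constant exactly when it depends only on $P_r(S)$ for some $r$. The {\em collar} of $S$ is $c(S)=P_1(S)$, and the collar of a tile $t\in T$ is $c(t)=c(T-x_t)$. The set $\cC$ of collars is finite. For $c\in\cC$, let $A_c$ be its central prototile, $\Gamma_c$ the clopen set $\{S\in\Gamma:c(S)=c\}$, and $\one_c$ the indicator of $\Gamma_c$.

If $t\in\om^n(A_S)$, then $\supp t+B_{\lambda^n}\subseteq\ph^n(\supp A_S+B_1)$. Consequently,
\begin{equation}\label{local}
\text{for $t\in\om^n(A_S)$, the patch $P_{\lambda^n}(\om^nS-x_t)$ depends only on $t$ and $c(S)$.}
\end{equation}
So if $f$ is locally constant, then $L^nf$ is a function of the collar for all large $n$. Also, given $c$, the tiles of $\om^n(A_c)$ have well-defined collars. Let $N(b,c)$ be the number of tiles with collar $b$ in $\om(A_c)$. Then $L^n\one_b=\sum_cN^n(b,c)\one_c$.

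For a closed invariant set $Z$ put $\cL_r(Z)=P_r(\Gamma\cap Z)$ and $\cC(Z)=\cL_1(Z)$. The finiteness of the set of strata is due to Walton \cite{Wa}; we prove it in the form we need.

\begin{proposition}\label{prop-strata}
{\rm(i)} There are finitely many closed invariant sets $Z\subseteq X$, and for some $k\ge1$ all of them satisfy $\om^{-k}(Z)=Z$.

{\rm(ii)} For closed invariant sets, $\cC(Z_1)\subseteq\cC(Z_2)$ implies $Z_1\subseteq Z_2$.

{\rm(iii)} For every stratum $Y$ the set $Y':=\oY\setminus Y$ is closed. There are at most $|\cC|$ strata.
\end{proposition}

\begin{proof}
Note that $Z_1\subseteq Z_2$ if $\cL_r(Z_1)\subseteq\cL_r(Z_2)$ for arbitrarily large $r$. Since $Z=\om^n(\om^{-n}Z)$, it follows from \eqref{local} that
\[
\cC(\om^{-n}Z_1)\subseteq\cC(\om^{-n}Z_2)\ \Longrightarrow\ \cL_{\lambda^n}(Z_1)\subseteq\cL_{\lambda^n}(Z_2).
\]
For any finite family of distinct closed invariant sets, the sets $\cC(\om^{-n}Z)$ are therefore distinct when $n$ is large. So there are at most $2^{|\cC|}$ closed invariant sets. The map $Z\mapsto\om^{-1}Z$ is injective, hence permutes them. This proves (i). Taking multiples of $k$ for $n$ gives (ii).

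The set $Y'$ is the union of the proper closed invariant subsets of $\oY$, so it is closed by (i). List the strata so that $V$ precedes $Y$ whenever $V\subseteq Y'$. The partial unions are closed, and by (ii) their sets of collars increase strictly.
\end{proof}

Replacing $\om$ by a power, we assume in Sections 3 and 4 that
\begin{equation}\label{power}
\begin{gathered}
\om^{-1}(Z)=Z=\om(Z)\ \text{ for all closed invariant $Z$, and}\\
\text{every irreducible diagonal block of $N$ is primitive or $[0]$.}
\end{gathered}
\end{equation}
This is harmless for Theorem A, where $\rho_Y$ is replaced by its power. It is also harmless for Theorem B, since $\ph^{kn+j}D=(\ph^k)^n(\ph^jD)$ and each $\ph^jD$ is an ellipsoid. Under \eqref{power}, every stratum satisfies $\om^{-1}(Y)=Y$, and for closed invariant $Z$,
\begin{equation}\label{triangular}
N(b,c)=0\quad\text{if }c\in\cC(Z),\ b\notin\cC(Z).
\end{equation}

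\section{Invariant Radon measures}

Fix a stratum $Y$ and put
\[
\cB=\cB_Y=\cC(\oY)\setminus\cC(Y'),\qquad K=K_Y=\oY\cap\bigcup_{c\in\cB}\Gamma_c .
\]
By Proposition~\ref{prop-strata}(ii), $\cB\ne\emptyset$. For $c\in\cB$ the set $\Gamma_c\cap\oY$ misses $Y'$, so it is a non-empty compact open subset of $\Gamma\cap Y$. A tile of a tiling in $\oY$ is {\em essential} if its collar is in $\cB$. By \eqref{triangular}, ancestors of essential tiles are essential.

\subsection{Uniqueness.}

\begin{theorem}\label{th-unique}
The cone $\cM(Y)$ is a single ray.
\end{theorem}

The restriction $N_\cB$ of $N$ to $\cB$ can be reducible, with several independent positive eigenvectors. For instance, the two sides of a straight wall give separate blocks. We therefore compare measures directly instead of using the Perron--Frobenius theorem. The last step, from uniform comparability to proportionality, is a device familiar from potential theory.

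\begin{proof}
Existence is Lemma~\ref{lem-exist}(ii). By Lemma~\ref{lem-exist}(i) there is $H$ such that
\begin{equation}\label{harnack}
H^{-1}\nu^T(K)\le\nu^T(\Gamma_c)\le\nu^T(K)\qquad\text{for all }\nu\in\cM(Y),\ c\in\cB.
\end{equation}
Let $\cF$ be the set of non-zero locally constant functions $f\ge0$ on $\Gamma\cap\oY$ which vanish on $\Gamma\cap Y'$. These functions have compact support in $\Gamma\cap Y$, and they include the indicators of all its non-empty compact open subsets.

Let $f,g\in\cF$, and fix $n$ so large that $L^nf$ and $L^ng$ are functions of the collar. They vanish on $\Gamma\cap Y'$, because $\om(Y')=Y'$, and hence on every collar in $\cC(Y')$. Thus, on $\Gamma\cap\oY$,
\[
L^nf=\sum_{c\in\cB}a_c\one_c,\qquad L^ng=\sum_{c\in\cB}b_c\one_c,\qquad a_c,b_c\ge0 .
\]
Let $\mu\in\cM(Y)$ be non-zero. By Lemma~\ref{lem-lift}, $\mu=\om^n_*\mu_n$ for some $\mu_n\in\cM(Y)$. By \eqref{transfer},
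\[
0<\mu^T(f)=\Delta^{-n}\sum_{c\in\cB}a_c\,\mu_n^T(\Gamma_c),
\]
and likewise for $g$. Applying \eqref{harnack} to $\mu_n$, we see that $\mu^T(f)/\mu^T(g)$ is within a factor $H$ of $\sum a_c/\sum b_c$, a number which does not depend on $\mu$. Therefore
\begin{equation}\label{compare}
\frac{\mu^T(f)}{\nu^T(f)}\ge H^{-2}\,\frac{\mu^T(g)}{\nu^T(g)}\qquad\text{for all non-zero }\mu,\nu\in\cM(Y)\text{ and all }f,g\in\cF .
\end{equation}

Given non-zero $\mu,\nu\in\cM(Y)$, let $\alpha=\inf_{f\in\cF}\mu^T(f)/\nu^T(f)$. Then $\mu^T\ge\alpha\nu^T$, so $\tilde\mu=\mu-\alpha\nu$ belongs to $\cM(Y)$, and $\inf_f\tilde\mu^T(f)/\nu^T(f)=0$. If $\tilde\mu$ were non-zero, this would contradict \eqref{compare} for the pair $\tilde\mu,\nu$ and a fixed $g$. Hence $\mu=\alpha\nu$.
\end{proof}

\subsection{Growth rates.}
Normalize $\mu=\mu_Y$ by $\mu^T(K)=1$. By uniqueness, $\om_*\mu=(\rho/\Delta)\mu$ for some $\rho=\rho_Y>0$, and \eqref{transfer} becomes
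\begin{equation}\label{eigen}
\mu^T(Lf)=\rho\,\mu^T(f)\qquad\text{for all Borel }f\ge0 .
\end{equation}
The vector $v=(\mu^T(\Gamma_c))_{c\in\cB}$ is a strictly positive probability vector, and $N_\cB v=\rho v$ by \eqref{eigen} and \eqref{triangular}. Hence {\em $\rho$ is the spectral radius of $N_\cB$}, and the matrices $\rho^{-n}N_\cB^n$ are bounded. Since $N_\cB$ is an integer matrix which is not nilpotent, $\rho\ge1$.

For $c\in\cC(\oY)$, let $w_n(c)$ be the number of essential tiles in $\om^n(A_c)$. It vanishes for $c\notin\cB$, and $\sum_{c\in\cB}w_n(c)v(c)=\rho^n$. So for some constant $C$,
\begin{equation}\label{count}
\rho^n\le\max_cw_n(c)\le C\rho^n .
\end{equation}

\begin{lemma}\label{lem-formula}
For every Borel $f\ge0$ on $\Gamma$ we have, in $[0,\infty]$,
\[
\mu^T(f)=\lim_{n\to\infty}\rho^{-n}\mu^T(\one_K\,L^nf).
\]
\end{lemma}

\begin{proof}
The sets $E_n=\{S\in\Gamma\cap\oY:P_{\lambda^n}(S)\notin\cL_{\lambda^n}(Y')\}$ increase to $\Gamma\cap Y$, since $Y'$ is closed. A tiling $S\in(\Gamma\cap\oY)\setminus K$ shares its collar with a tiling in $\Gamma\cap Y'$. By \eqref{local}, $L^n(f\one_{E_n})$ vanishes at such $S$. Now \eqref{eigen} gives
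\[
\mu^T(f\one_{E_n})\le\rho^{-n}\mu^T(\one_KL^nf)\le\mu^T(f),
\]
and monotone convergence applies.
\end{proof}

\subsection{Local finiteness.}
An invariant locally closed set is a difference of two closed invariant sets, hence a union of strata.

\begin{proposition}\label{prop-finite}
Let $U\supseteq Y$ be invariant and locally closed. Then $\mu_Y$ is Radon on $U$ if and only if $\rho_V<\rho_Y$ for all strata $V\subseteq U\cap Y'$.
\end{proposition}

\begin{proof}
Suppose that $\mu=\mu_Y$ is Radon on $U$, and let $V\subseteq U\cap Y'$. Let $f$ be the indicator of a clopen subset of $\Gamma$ which meets $V$ and has finite $\mu^T$-measure. By \eqref{eigen} and Lemma~\ref{lem-formula},
\[
\rho^{-n}\mu^T(\one_{\Gamma\setminus K}L^nf)\to0 .
\]
For large $n$, the function $L^nf$ depends only on the collar; let $q_n$ be its maximum over $\cC(Y')$. Since $Y$ is dense in $\oY$, we have $\mu^T(\Gamma_c)>0$ for all $c\in\cC(Y')$. Hence $\rho^{-n}q_n\to0$. On the other hand, $\cB_V\subseteq\cC(Y')$, so Lemma~\ref{lem-formula} for $V$ gives $\liminf\rho_V^{-n}q_n\ge\mu_V^T(f)>0$. Thus $\rho_V<\rho$.

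Conversely, assume the inequalities. The set $Z_0=\oY\setminus U$ is closed and invariant. List the strata in $U\cap Y'$ as $V_1,\dots,V_r$ so that each $Z_j=Z_{j-1}\cup V_j$ is closed. The sets $\cC_j=\cC(Z_j)\setminus\cC(Z_{j-1})$ are non-empty, and $\cC_j\subseteq\cB_{V_j}$ because $V_j'\subseteq Z_{j-1}$. So the restriction of $N$ to $\cC_j$ has spectral radius at most $\rho_{V_j}<\rho$. By \eqref{triangular}, the restriction of $N$ to $\cC_1\cup\dots\cup\cC_r\cup\cB$ has the form
\[
\begin{pmatrix}N_1&N_2\\0&N_\cB\end{pmatrix},
\]
where $N_1$ is block triangular with spectral radius less than $\rho$. Also by \eqref{triangular}, the powers of this matrix are the corresponding restrictions of the powers of $N$. For $c\in\cC_j$, Lemma~\ref{lem-formula} now gives
\[
\mu^T(\Gamma_c)=\sum_{i\ge0}\rho^{-i-1}(N_1^iN_2v)(c)<\infty .
\]
The open set $\Gamma_c+\Int B_\eta$ has finite measure and meets $V_j$, so its translates cover $V_j$. Points of $Y$ and points outside $\oY$ also have neighborhoods of finite measure. Hence $\mu$ is Radon on $U$.
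\end{proof}

\begin{proof}[Proof of Theorem A]
Part (i) is Theorem~\ref{th-unique}.

(ii) The restriction of $\mu_Y$ to an invariant Borel set lies in $\cM(Y)$, so it is a multiple of $\mu_Y$. Thus $\mu_Y$ is ergodic. It is positive and finite on $\Gamma_c+\Int B_\eta$ for $c\in\cB_Y$. Conversely, let $\nu$ be ergodic and invariant, with $0<\nu(O)<\infty$ for an open set $O$. One of the finitely many strata, say $Y$, carries $\nu$. Every compact subset of $Y$ is covered by finitely many translates of $O$, so $\nu\in\cM(Y)$.

(iv) An invariant Radon measure on $U$ is the sum of its restrictions to the strata in $U$. Apply (i) and Proposition~\ref{prop-finite}.

(iii) Comparing volumes, we see that $L^n\one$ lies between two positive multiples of $\Delta^n$. Lemma~\ref{lem-formula} with $f=\one$ shows that $\rho_Y\le\Delta$, with equality exactly when $\mu_Y$ is finite. If $Y$ is compact, then $\mu_Y$ is finite. If not, $Y'$ is non-empty and contains a minimal set $V$. This is a compact stratum, so $\rho_V=\Delta\ge\rho_Y$. Then $\mu_Y$ is infinite, by Proposition~\ref{prop-finite} with $U=X$.
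\end{proof}

\section{Equidistribution}

We keep the notation of Section 3, and extend functions in $C_c(Y)$ by zero to $\oY$. By Theorem~\ref{th-unique}, any invariant limit of orbit averages is a multiple of $\mu$. The difficulty is to prove that the limits are invariant. The essential tiles may have density zero, so a thin layer along the boundary of $\ph^nD$ could conceivably contain a fixed proportion of them. Lemma~\ref{lem-algebraic} will exclude this.

\subsection{Counting essential tiles.}
Fix a continuous $\chi\ge0$ supported in $B_\eta$, with $\int\chi=1$, and let
\[
F_0(T)=\sum_{t\in T\text{ essential}}\chi(x_t).
\]
Then $F_0\in C_c(Y)$, and $\mu(F_0)=1$ by \eqref{campbell}. For every $F\in C_c(Y)$, the function $|F|$ is dominated by a finite sum of translates of $F_0$. Every compact subset of $Y$ lies in some $K+B_r$.

\begin{lemma}\label{lem-bounds}
{\rm(i)} For $F\in C_c(Y)$, the numbers $I_n(|F|,T)$, $n\ge0$, $T\in Y$, are bounded. This holds with any bounded Borel set in place of $D$.

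{\rm(ii)} For compact $\Omega\subseteq Y$ there is $k$ such that $I_n(F_0,T)\ge\rho^{-k}$ for all $T\in\Omega$ and $n\ge k$.
\end{lemma}

\begin{proof}
(i) For some $r$ depending on $F$, the integral of $|F(T-x)|$ over $\ph^nD$ is at most a constant times the number of essential tiles centered in $\ph^n(D+B_r)$. Write $T=\om^nS$. These tiles descend from the boundedly many tiles of $[D+B_r]^S$, and \eqref{count} applies.

(ii) Let $\Omega\subseteq K+B_r$, and write $T\in\Omega$ as $\om^jS$. Ancestors of essential tiles are essential, so $S$ lies in the compact set $K+B_{r+\gamma}\subseteq Y$. All orbits in $Y$ are dense, so there is $R$ such that each tiling in this set has tiles of all collars $c\in\cB$ inside $B_R$. By \eqref{count}, $T$ has at least $\rho^j$ essential tiles inside $\ph^jB_R$. Choose $k$ with $B_R\subseteq\ph^kD$, and take $j=n-k$.
\end{proof}

\begin{lemma}\label{lem-one}
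If $\rho=1$, then $Y$ is a single orbit, and there is $\kappa>0$ such that for $F\in C_c(Y)$ we have $I_n(F,T)=\kappa\mu(F)$ for all large $n$, uniformly on compact subsets of $Y$.
\end{lemma}

\begin{proof}
Let $T\in Y$. By Lemma~\ref{lem-bounds}(i), $T$ has a finite number $\kappa\ge1$ of essential tiles, and $F\mapsto\int_{\R^d}F(T-x)\,dx$ is an invariant Radon measure. It equals $\kappa\mu$ by uniqueness. Thus every orbit in $Y$ carries $\mu$, and there is only one orbit. When $T$ ranges over a compact set, its essential tiles stay in a fixed ball, and so does the support of $x\mapsto F(T-x)$.
\end{proof}

\subsection{Self-affine measures.}
{\bf In Sections 4.2 and 4.3 we assume that $\rho>1$.} By \eqref{power}, $\rho$ is the only eigenvalue of $N_\cB$ of modulus $\rho$. The bounded sequence $\rho^{-n}N_\cB^n$ therefore converges, and $\xi(c)=\lim\rho^{-n}w_n(c)$ exists for all $c\in\cC(\oY)$. Put
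\[
\sigma_c^n=\rho^{-n}\sum_{t\in\om^n(A_c)\text{ essential}}\delta_{\ph^{-n}x_t}.
\]
This is a measure on $\supp A_c$ whose mass tends to $\xi(c)$. Grouping tiles by their ancestors gives
\begin{equation}\label{selfaffine}
\sigma_c^{n+j}(E)=\rho^{-j}\sum_{t\in\om^j(A_c)}\sigma^n_{c(t)}(\ph^jE-x_t).
\end{equation}
For fixed $j$, each summand lives on a fixed set of diameter at most $2\gamma\lambda^{-j}$, and its mass converges as $n\to\infty$. Hence $\sigma^n_c$ converges weakly to a measure $\sigma_c$ of mass $\xi(c)$. The limits satisfy \eqref{selfaffine} with the superscripts of $\sigma$ omitted.

Feng and K\"aenm\"aki \cite{FK} proved that a compact algebraic surface contains no non-trivial self-affine set. We need a version for the measures $\sigma_c$. We prove it by the maximal mass argument which goes back to Furstenberg's work on stationary measures.

\begin{lemma}\label{lem-algebraic}
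Every bounded real algebraic subset of $\R^d$ is null for all the $\sigma_c$.
\end{lemma}

\begin{proof}
An algebraic set is a finite union of irreducible ones, and a proper algebraic subset of an irreducible set has smaller dimension \cite[Section 2.8]{BCR}. Suppose the lemma fails, and let $k$ be the least dimension of a bounded algebraic set charged by some $\sigma_c$. Let $\mathcal W$ be the family of bounded irreducible algebraic sets of dimension $k$. It is preserved by invertible affine maps, and two distinct members meet in a set which is null for all the $\sigma_c$. So for each $\ep>0$, only finitely many pairs $(c,W)$ with $\xi(c)>0$ and $W\in\mathcal W$ satisfy $\sigma_c(W)/\xi(c)\ge\ep$. This ratio thus has a maximum $a>0$, attained on a finite set $\mathcal Q$ of pairs.

For $(c,W)\in\mathcal Q$ and $j\ge1$,
\[
a\xi(c)=\rho^{-j}\sum_{t\in\om^j(A_c)}\sigma_{c(t)}(\ph^jW-x_t)\le a\rho^{-j}\sum_{t\in\om^j(A_c)}\xi(c(t))=a\xi(c).
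\]
Hence $(c(t),\ph^jW-x_t)\in\mathcal Q$ for every $t\in\om^j(A_c)$ with $\xi(c(t))>0$, and there is at least one such $t$. Since $\mathcal Q$ is finite, the diameters of the sets $\ph^jW$ are bounded. So $W$ is a single point $p$. Each $t$ as above then satisfies $\ph^jp-x_t\in B_\gamma$, so the number of such $t$ is bounded independently of $j$. It follows that $\rho^j\xi(c)=\sum_t\xi(c(t))$ is bounded, which contradicts $\rho>1$.
\end{proof}

For $S\in\oY$ let $\sigma_S(E)=\sum_{t\in S}\sigma_{c(t)}(E-x_t)$, and define $\sigma_S^n$ in the same way. Thus $\sigma^n_S$ has an atom of mass $\rho^{-n}$ at $\ph^{-n}x_t$ for each essential $t\in\om^nS$. If $S_j\to S$, then $S_j$ agrees with small translates of $S$ on large balls. Hence $\sigma_{S_j}\to\sigma_S$, and $\sigma_{S_j}^{n_j}\to\sigma_S$ whenever $n_j\to\infty$, both vaguely. By Lemma~\ref{lem-algebraic}, $\sigma_S(\partial(sD))=0$ for all $s>0$. So $\sigma_S(sD)$ is continuous in $(S,s)$.

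\subsection{Orbit averages.}

\begin{proposition}\label{prop-asymp}
For $F\in C_c(Y)$,
\[
\lim_{n\to\infty}\rho^{-n}\int_{\ph^n(sD)}F(\om^nS-x)\,dx=\sigma_S(sD)\,\mu(F),
\]
uniformly in $S\in\oY$ and in $s$ in a compact subset of $(0,\infty)$.
\end{proposition}

\begin{proof}
By compactness and continuity, it is enough to show that the left-hand expression tends to $\sigma_S(sD)\mu(F)$ along sequences $n_j\to\infty$, $S_j\to S$, $s_j\to s>0$. Define signed measures on $\R^d$ by
\[
\pi_j^F(E)=\rho^{-n_j}\int_{\ph^{n_j}E}F(\om^{n_j}S_j-x)\,dx .
\]
The measure $\pi_j^{F_0}$ is obtained from $\sigma^{n_j}_{S_j}$ by moving mass a distance at most $\eta\lambda^{-n_j}$. So $\pi_j^{F_0}\to\sigma_S$ vaguely. Replacing $F$ by $F(\cdot-y)$ translates $\pi_j^F$ by $-\ph^{-n_j}y$, which tends to zero. Dominating $|F|$ by translates of $F_0$, we get a constant $C_F$ with
\begin{equation}\label{dominate}
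\limsup_j|\pi_j^F|(E)\le C_F\,\sigma_S(E)\qquad\text{for all compact }E\subseteq\R^d .
\end{equation}

The Radon measures $\Lambda_j(F)=\pi_j^F(s_jD)$ on $Y$ thus form a vaguely relatively compact sequence. Let $\Lambda$ be a limit point. Fix $y$ and $\ep>0$. For large $j$,
\[
|\Lambda_j(F(\cdot-y))-\Lambda_j(F)|\le|\pi_j^F|(\partial(sD)+B_\ep).
\]
Apply \eqref{dominate} and let $\ep\to0$. Since $\sigma_S(\partial(sD))=0$, the measure $\Lambda$ is invariant. For the same reason, $\Lambda(F_0)=\sigma_S(sD)$. Theorem~\ref{th-unique} gives $\Lambda=\sigma_S(sD)\mu$.
\end{proof}

Since $\om^n$ maps $Y$ onto $Y$, the proposition implies
\begin{equation}\label{asymp}
\sup_{T\in Y}|I_n(F,T)-\mu(F)I_n(F_0,T)|\to0\qquad\text{for }F\in C_c(Y).
\end{equation}

\begin{lemma}\label{lem-cesaro}
There is $\kappa>0$ such that $\frac1m\sum_{n=1}^mI_n(F_0,T)\to\kappa$ for $\mu$-a.e.\ $T$.
\end{lemma}

\begin{proof}
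By \eqref{asymp} applied to translates of $F_0$, the existence and the value of the limit depend only on the orbit of $T$. The limit is positive and finite by Lemma~\ref{lem-bounds}. As $\mu$ is ergodic, it suffices to prove that the limit exists $\mu^T$-a.e.\ on $K$.

Replacing $D$ by some $\ph^{-k}D$, we may assume that $D\subseteq\Int B_1$. Then $\sigma_T(D)=\lim_nI_n(F_0,\om^nT)$ depends only on $[B_1]^T$. So for $S\in K$ and $y\in\supp A_S$ we can write $\sigma_{S-y}(D)=\Psi(c(S),y)$, where $\Psi$ is continuous in $y$.

We now choose ancestors at random. A {\em chain} of length $n$ is a sequence $(S_0,e_1,S_1,\dots,e_n,S_n)$ in which $S_j\in K$, the point $e_j$ is the center of a tile of $\om(A_{S_j})$, and $S_{j-1}=\om S_j-e_j$. For a Borel function $\Phi\ge0$ of such chains, let $\tilde\Phi(S)$ be its sum over all the chains with $S_n=S$, and put $\mathbb P_n(\Phi)=\rho^{-n}\mu^T(\tilde\Phi)$. Regarding $\Phi$ as a function of chains of length $n+1$ replaces $\tilde\Phi$ by $L\tilde\Phi$ on $\Gamma\cap Y$. By \eqref{eigen}, the measures $\mathbb P_n$ are consistent, and $\mathbb P_0=\mu^T|_K$ is a probability. Kolmogorov's theorem gives a probability $\mathbb P$ on infinite chains.

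Put $c_j=c(S_j)$. The pair $(e_j,c_j)$ determines $c_{j-1}$, and every compatible string $(e_1,c_1),\dots,(e_n,c_n)$ has probability $\rho^{-n}v(c_n)$. So $(e_j,c_j)_{j\ge1}$ is a finite Markov chain, whose allowed transitions have probabilities $v(c_{j+1})/(\rho v(c_j))$.

Let $y_n=\sum_{i=1}^n\ph^{-i}e_{n+1-i}$. By induction, $y_n\in\supp A_{c_n}$ and $\om^n(S_n-y_n)=S_0$. Proposition~\ref{prop-asymp} gives
\[
I_n(F_0,S_0)-\Psi(c_n,y_n)\to0 .
\]
Keeping only the terms $i\le\ell$ of $y_n$ gives another point of $\supp A_{c_n}$, at distance $O(\lambda^{-\ell})$ from $y_n$. Hence, as $\ell\to\infty$, the sequence $\Psi(c_n,y_n)$ is approximated, uniformly in $n\ge\ell$, by a function of the last $\ell$ states. Blocks of $\ell$ states again form a finite Markov chain, and the time averages of a function of a finite Markov chain converge almost surely. So the averages of $I_n(F_0,S_0)$ converge $\mathbb P$-almost surely. Since $S_0$ has law $\mu^T|_K$, the lemma follows.
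\end{proof}

\subsection{Integrable functions.}
We again allow $\rho=1$. The next lemma follows the classical covering and transference argument of Wiener and Calder\'on.

\begin{lemma}\label{lem-max}
For compact $\Omega\subseteq Y$ there is $C$ such that for $f\in L^1(\mu)$ and $\ep>0$,
\[
\mu\{T\in\Omega:\ \sup\nolimits_nI_n(|f|,T)>\ep\}\le C\ep^{-1}\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Since $D\subseteq\ph^kB_1$ for some $k$, we may replace $D$ by $B_1$. The sets $\ph^nB_1$ are convex, symmetric and increasing. Fix $n_0$, and let $\Omega_0$ be the set of $T\in\Omega$ with $I_n(|f|,T)>\ep$ for some $n\le n_0$.

Fix $T\in Y$ and $R>0$, and let $E=\{x\in B_R:T-x\in\Omega_0\}$. For each $x\in E$ choose $n(x)\le n_0$ with $I_{n(x)}(|f|,T-x)>\ep$. Selecting greedily, in decreasing order of $n(x)$, we find finitely many disjoint sets $x_i+\ph^{n_i}B_1$, with $x_i\in E$ and $n_i=n(x_i)$, such that the sets $x_i+\ph^{n_i}B_2$ cover $E$. Lemma~\ref{lem-bounds}(i), applied to $B_2$ and a function $F\ge\one_\Omega$, gives
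\[
\vol(E)\le C\sum_i\rho^{n_i}\le C\ep^{-1}\int_{B_R+\ph^{n_0}B_1}|f(T-x)|\,dx .
\]
Integrate with respect to $\mu$, divide by $\vol(B_R)$, and let $R\to\infty$. We obtain $\mu(\Omega_0)\le C\ep^{-1}\|f\|_1$, with $C$ independent of $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) For $\rho=1$ use Lemma~\ref{lem-one}, whose proof applies equally to balls. For $\rho>1$ combine \eqref{asymp} with Lemma~\ref{lem-bounds}(ii). If $\ph$ is a similarity and $D$ is the Euclidean unit ball, then every large ball about the origin equals $\ph^n(sD)$ with $s\ge1$ in a fixed compact interval. Proposition~\ref{prop-asymp} is uniform in such $s$, so the same argument applies.

(ii) For $F\in C_c(Y)$ the claim follows from Lemma~\ref{lem-one} if $\rho=1$, and from Lemma~\ref{lem-cesaro} and \eqref{asymp} if $\rho>1$. For $f\in L^1(\mu)$ we therefore have, almost everywhere,
\[
\limsup_m\Big|\frac1m\sum_{n=1}^mI_n(f,T)-\kappa\mu(f)\Big|\le\sup_nI_n(|f-F|,T)+\kappa\|f-F\|_1 .
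\]
Let $F\to f$ in $L^1$. By Lemma~\ref{lem-max}, the left side vanishes almost everywhere on each compact subset of $Y$.
\end{proof}

\section{Substitutions without the finite pattern condition}

Let $\om$ be admissible and $X=\Xa$. This set is closed and invariant, and $\om(X)\subseteq X$. By admissibility, every $\om^n(A)$, $n\ge1$, occurs in a tiling of $\om(X)$. Hence the compact invariant set $\om(X)$ is dense in $X$, and $X$ is an $\om$-space. It follows that, for every $n$, each prototile occurs in some $\om^n(A)$. So passing to a power of $\om$ changes neither the legal patches nor $X$. These are the arguments of \cite[Section 2]{CS}.

Let $Y$ be the maximal component defined by a class $\A_*$, and call the tiles of type $\A_*$ {\em marked}. Ancestors of marked tiles are marked. The block $M_*$ of $M$ on $\A_*$ is thus non-zero, hence primitive. Let $\rho$ be its Perron eigenvalue and $v$ its right Perron probability vector. The set $Y$ is open in $X$, and $\om^{-1}(Y)=Y$. Call a tile of $\om^k(A)$ {\em inner} if its support lies in the interior of $\ph^k(\supp A)$.

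\begin{lemma}\label{lem-inner}
Every orbit in $Y$ is dense in $Y$. For some $k$, every $\om^k(A)$, $A\in\A_*$, has an inner marked tile.
\end{lemma}

\begin{proof}
Let $T,S\in Y$. Since $T\in\om^n(Y)$ for all $n$ and $M_*$ is primitive, $T$ contains translates of all the $\om^n(A)$, $A\in\A_*$. So it contains a translate of every legal patch which has a marked tile. Choose such patches $P_j$ approximating $[B_j]^S$, each tile to within $1/j$. Translates $T_j\supseteq P_j$ of $T$ then converge to $S$. This proves the first claim.

Fix a marked tile of $S$, and let $t_j\in P_j$ approximate it. For large $j$, all the tiles of $T_j$ which meet $t_j$ belong to $P_j$. Then $t_j$ lies in the interior of $\supp P_j$. So some $\om^n(A)$, $A\in\A_*$, has an inner marked tile, and primitivity gives the second claim.
\end{proof}

Replace $\om$ by $\om^k$. Let $K_A=\{S\in\Gamma:A_S=A\}$ and $K=\bigcup_{A\in\A_*}K_A$, a compact open subset of $\Gamma\cap Y$.

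\begin{lemma}\label{lem-osc}
Let $f\in C(K)$, extended by zero to $\Gamma$. Then $L^nf$ vanishes outside $K$, and its oscillation on each $K_A$ is $o(\rho^n)$.
\end{lemma}

\begin{proof}
The first claim holds because ancestors of marked tiles are marked. For $A,A'\in\A_*$, let $Q(A',A)$ count the tiles of type $A'$ in $\om(A)$ which are not inner. Then $0\le Q\le M_*$ and $Q\ne M_*$, so the spectral radius of $Q$ is less than $\rho$. Choose $\delta>0$ with $\supp t+B_\delta\subseteq\Int\ph(\supp A)$ for all inner $t\in\om(A)$, $A\in\A_*$.

Given $\ep>0$, choose $r$ such that $|f(S)-f(S')|\le\ep$ whenever $[B_r]^S=[B_r]^{S'}$. Choose $\ell$ with $\lambda^\ell\delta\ge r$. A marked tile $t\in\om^n(A)$ has ancestors $t=t_0,t_1,\dots,t_n=A$, where $t_j\in\om(t_{j+1})$. Suppose that $t_j$ is inner in $\om(t_{j+1})$ for some $j\ge\ell$. Then $x_t+B_r\subseteq\Int\ph^n(\supp A)$, so $f(\om^nS-x_t)$ varies by at most $\ep$ as $S$ ranges over $K_A$. The number of the remaining marked tiles is a column sum of $M_*^\ell Q^{n-\ell}$, which is $o(\rho^n)$. The oscillation is thus at most $C\ep\rho^n+o(\rho^n)$, with $C$ independent of $\ep$.
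\end{proof}

\begin{proof}[Proof of Theorem C]
Existence and full support follow from Lemmas~\ref{lem-inner} and~\ref{lem-exist}. Let $\mu\in\cM(Y)$ with $\mu^T(K)=1$. By Lemma~\ref{lem-lift} there are $\mu_n\in\cM(Y)$ with $\mu_0=\mu$ and $\om_*\mu_{n+1}=\mu_n$. By \eqref{transfer}, the vectors $u_n=(\Delta^{-n}\mu_n^T(K_A))_{A\in\A_*}$ satisfy $u_n=M_*u_{n+1}$. Since $M_*$ is primitive, $\bigcap_jM_*^j(\R_+^{\A_*})$ is the ray through $v$. Hence $u_n=\rho^{-n}v$.

Fix tilings $S_A\in K_A$. For $f\in C(K)$, formula \eqref{transfer} and Lemma~\ref{lem-osc} give
\[
\mu^T(f)=\Delta^{-n}\mu_n^T(L^nf)=\rho^{-n}\sum_{A\in\A_*}v(A)\,L^nf(S_A)+o(1).
\]
The sum does not involve $\mu$. So $\mu$ is uniquely determined on the open set $K+\Int B_\eta$, and countably many translates of this set cover $Y$. Ergodicity follows from uniqueness, as in Theorem A.
\end{proof}

\section{Examples and concluding remarks}

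All tiles in the examples are labelled unit squares.

\begin{example}
Let $0$ map to a $3\times3$ block of $0$'s, and let $1$ map to the block with three rows $1\,0\,1$. Every $T\in\Xa$ has period $(0,1)$, so $T$ and $T+(0,\frac13)$ are distinct tilings with the same image. Recognizability thus fails at every tiling. There are two strata: the torus of tilings by $0$'s, and the maximal component $Y$. By Theorem A, $Y$ has a unique invariant Radon measure, up to scaling, and it is infinite. Formula \eqref{eigen}, applied to the cylinder of the prototile $1$, gives $\rho_Y=6$.
\end{example}

\begin{example}\label{ex-wall}
This is \cite[Example 3.2]{CS}. The tiles $1$ and $2$ map to $4\times4$ blocks of their own label, and
\[
0\ \mapsto\ \begin{array}{|c|c|c|c|}\hline0&0&0&0\\\hline0&0&1&0\\\hline0&1&2&0\\\hline0&0&0&0\\\hline\end{array}\ .
\]
The non-zero tiles of $\om^n(0)$ form L-shaped clusters surrounded by $0$'s. A square inside a cluster cannot contain $1$'s from both arms. So a tiling with no $0$ is either constant or consists of two constant half-planes, with the $1$'s to the left of the $2$'s or above them.

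There are therefore five strata. The two tori have $\rho=16$ and the maximal component has $\rho=13$; these give the three measures provided by \cite{CS}. The two orbits of ``walls'' have $\rho=4$, by Lemma~\ref{lem-bounds}, and $4$ is not an eigenvalue of $M$. Their transverse measures give each prototile cylinder mass $0$ or $\infty$, so they lie outside the classification in \cite{CS}, although the border condition holds here. Since $4<13$, Theorem A(iv) shows that the invariant Radon measures on the complement of the two tori form a cone of dimension three.
\end{example}

\begin{example}\label{ex-fault}
Let $1$ and $2$ map to $2\times2$ blocks of their own label. Let $X$ consist of the constant grid tilings, together with all tilings made of a grid of $1$'s above a horizontal line and a grid of $2$'s below it. The two grids may have any offset $\theta\in\R/\mathbb Z$. The substitution doubles $\theta$, and $X$ is an $\om$-space without FPC. Each $\theta$ gives a locally closed orbit with its own invariant Radon measure. So FPC is needed for the list of measures in Theorem A to be finite.
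\end{example}

\subsection{Concluding remarks.}
\begin{enumerate}
\item[1.] By Proposition~\ref{prop-strata}(iii), the number of measures in Theorem A is at most the number of collared tiles.

\item[2.] Let $\ph$ be a similarity of ratio $\lambda$, use the Euclidean norm, and put $\alpha=\log\rho_Y/\log\lambda$. Apply Theorem B(ii) to $D=B_s$ and integrate over $s\in[1,\lambda]$, using Fubini's theorem and domination by the averages of $|f|$ for $D=B_\lambda$. This gives the continuous form considered in \cite{MS}: for some $\kappa'>0$ and every $f\in L^1(\mu_Y)$,
\[
\frac1{\log\tau}\int_1^\tau R^{-\alpha}\int_{B_R}f(T-x)\,dx\,\frac{dR}R\ \longrightarrow\ \kappa'\mu_Y(f)\quad\text{a.e., as }\tau\to\infty .
\]

\item[3.] Without FPC we have treated only the maximal components. We do not know a description of the invariant Radon measures on the other strata in that case.
\end{enumerate}

\section{Appendix: Formulas for transverse measures}

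Formula \eqref{campbell} is the refined Campbell formula of Palm theory. To verify it, fix a relatively compact Borel set $E\subseteq\Gamma\cap Y$. The set function
\[
\Theta\mapsto\int\#\{t\in T:\ T-x_t\in E,\ x_t\in\Theta\}\,d\mu(T)
\]
is a translation-invariant Borel measure on $\R^d$. Its value at $B_\eta$ is $\mu(E+B_\eta)<\infty$, so it equals $\mu^T(E)\vol$. This proves \eqref{campbell} for $h=\one_{E\times\Theta}$, and the general case follows from the uniqueness of product measures.

For \eqref{transfer}, fix a Borel function $g\ge0$ on $\R^d$ with $\int g=1$. By \eqref{campbell} for the measure $\om^n_*\mu$,
\[
(\om^n_*\mu)^T(f)=\int\sum_{t'\in\om^nT}f(\om^nT-x_{t'})\,g(x_{t'})\,d\mu(T).
\]
Group the tiles $t'$ by their ancestors $t\in T$. The integrand becomes $\sum_{t\in T}h(T-x_t,x_t)$, where
\[
h(S,x)=\sum_{u\in\om^n(A_S)}f(\om^nS-x_u)\,g(\ph^nx+x_u).
\]
Since $\int h(S,x)\,dx=\Delta^{-n}L^nf(S)$, a second application of \eqref{campbell} gives \eqref{transfer}.

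\end{document}
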